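\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Cut ideals of planar graphs are generated\\ by quartics away from the boundary.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut ideal of a graph describes the Ising model on it, and its generators are the moves used in exact tests. Engstr\"om proved that quadrics generate if there is no $K_4$-minor. Sturmfels and Sullivant conjectured that degree four is enough if there is no $K_5$-minor.

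We prove that for every planar graph the binomials of degree at most four generate the cut ideal over the interior of the cut polytope. They define the model wherever the maximum likelihood estimate exists, and they connect every fiber that is far enough from the boundary. The statement fails for $K_5$, and the restriction to the interior is necessary.

The proof reduces the problem to linear sections of the polytope, and then finds the coordinate directions in such a section one edge at a time.
\end{abstract}

\section{Introduction}

This paper is about the equations of the Ising model on a planar graph. By the work of Diaconis and Sturmfels \cite{DiS}, the equations of a toric model are also the steps of a random walk on the tables with given marginals, and equations of low degree give steps that are easy to take. We start with the smallest graph for which degree two is not enough.

\begin{example}\label{ex:K4}
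\emph{Toss four coins $N$ times, and note each time how they split into two groups of equal faces. The marginal $x_{ij}$ is the number of tosses where coins $i$ and $j$ differ. In both of the lists
\[
\begin{array}{cccc}
1234\mid\emptyset, & 12\mid 34, & 13\mid 24, & 14\mid 23,\\[2pt]
1\mid 234, & 2\mid 134, & 3\mid 124, & 4\mid 123,
\end{array}
\]
every pair of coins differs twice. Replacing one list by the other is a move of degree four that preserves the marginals, and it connects all tables with the same marginals.}

\emph{The marginals satisfy inequalities, such as $x_{12}+x_{13}+x_{23}\leq 2N$. This one is an equality if coins $1,2,3$ never all agree. The marginals are then on the boundary of their range, and the maximum likelihood estimate of the Ising model does not exist. If all the inequalities are strict, then it does.}
\end{example}

Let $G$ be a connected simple graph with at least one edge. A \emph{cut} is the set $\delta(X)$ of edges with exactly one end in a vertex set $X$. We identify edge sets with their incidence vectors.

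\begin{definition}
Let $\mathbb{K}[q]$ be the polynomial ring over a field with one variable $q_A$ for every cut $A$ of $G$. The \emph{cut ideal} $I_G$ is the kernel of the map
\[ q_A\mapsto \prod_{e\in A}s_e\prod_{e\notin A}t_e . \]
The ideal generated by the binomials of degree at most four in $I_G$ is $J_G$.
\end{definition}

A monomial $q_{A_1}\cdots q_{A_N}$ is a table with $N$ observations, and its \emph{marginals} are $A_1+\cdots+A_N$. A \emph{fiber} consists of all tables with given $N$ and given marginals.

\begin{definition}
The \emph{cut polytope} is the convex hull of the cuts of $G$. The monomial $q_{A_1}\cdots q_{A_N}$ is \emph{interior} if $(A_1+\cdots+A_N)/N$ is in the interior of the cut polytope.
\end{definition}

The interior monomials are exactly the tables for which the maximum likelihood estimate exists. They can be very sparse. If $G$ is four-colored, then the empty cut and the three cuts separating two colors from the other two form an interior monomial of degree four, however large $G$ is.

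Cut ideals were introduced by Sturmfels and Sullivant \cite{SS}. They conjectured that $I_G$ is generated by quadrics if and only if $G$ has no $K_4$-minor, and that $I_G=J_G$ if and only if $G$ has no $K_5$-minor. Engstr\"om \cite{E} proved the first conjecture. For the second one the central case is that of planar graphs, since all four-connected graphs without $K_5$-minors are planar \cite{W}.\newline
\newline
{\bf Theorem} \emph{If $G$ is planar, then $J_G:m^\infty=I_G$ for every interior monomial $m$.}\newline

Thus $I_G$ is a primary component of $J_G$, and every other associated prime contains all interior monomials. There are two statistical consequences. A distribution that satisfies the quartic equations and has interior marginals is an Ising distribution (Corollary~\ref{cor:HC}). This is a theorem of Hammersley--Clifford type in which positivity is a conclusion. And the moves of degree at most four connect every fiber whose marginals are at distance at least $c(G)$ from the boundary, whatever the sample size (Corollary~\ref{cor:fibers}).

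The theorem is sharp in three ways. The degree cannot be lowered, by Example~\ref{ex:K4}. It fails for $K_5$, even arbitrarily far from the boundary, by Example~\ref{ex:K5}. And it fails on the boundary, by Example~\ref{ex:ring}. We do not settle the non-planar graphs without $K_5$-minors, and our value of $c(G)$ is very large.

The earlier results on degree four concern graphs of small tree-width and clique sums. Sturmfels and Sullivant \cite{SS} computed small cases and proved a gluing theorem. Kr\'al', Norine, and Pangr\'ac \cite{KNP} proved their conjecture for graphs with a vertex adjacent to all others. Gluing does not reach the four-connected planar graphs. For the related question of normality these graphs lead to the four color theorem \cite{LM} and to Seymour's edge-coloring conjecture \cite{L}, neither of which is used here.

The idea of asking for connectivity only away from the boundary comes from Chen, Dinwoodie, and Yoshida \cite{CDY} and from Kahle, Rauh, and Sullivant \cite{KRS}, who studied it for other models through ideal quotients and primary decomposition. Describing the solutions of binomial equations by their supports is standard, see Geiger, Meek, and Sturmfels \cite{GMS}. Our quadrics are Kempe exchanges. Our quartics combine two moves that change one marginal by $+2$ and by $-2$, like the moves that change the height in \cite{E}.

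The theorem is a corollary of Theorem~\ref{theo:closed}, which is about the even subgraphs of an arbitrary graph.

\subsection{Basic notions of cycles and relations}

Let $H=(V,E)$ be a graph, where loops and parallel edges are allowed. A \emph{cycle} is an edge set in which all vertices have even degree. It is a disjoint union of \emph{circuits}, the minimal non-empty cycles. The set of cycles is $\cC(H)$, and its convex hull is $P(H)$. If $H$ is a planar dual of $G$, then $\cC(H)$ is the set of cuts of $G$, and $P(H)$ is the cut polytope. If edges of $H$ are contracted, then every cycle of the new graph extends to a cycle of $H$ by adding contracted edges.

We write $\sd$ for symmetric difference, $+$ for addition in $\mathbb{R}^E$, $\mathbf{1}_e$ for a unit vector, and $x(D)=\sum_{e\in D}x_e$. A \emph{relation of degree $d$} is an equality
\[ A_1+\cdots+A_d=B_1+\cdots+B_d \]
between cycles. \emph{Switching} by a cycle $A_0$ is the map $A\mapsto A\sd A_0$. It replaces $x_e$ by $1-x_e$ for $e\in A_0$, so it preserves relations and the faces of $P(H)$. We often use it to assume that a given cycle is empty.

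We need two polyhedral results. Seymour \cite{Se} proved that a vector $y\geq 0$ is a non-negative real combination of circuits of $H$ if and only if
\begin{equation}\label{eq:cone}
 y_e\leq y(D\setminus e)\quad\textrm{for every cut $D$ of $H$ and every $e\in D$.}
\end{equation}
Barahona and Mahjoub \cite{BM} proved that if $G$ is planar, then $N$ times its cut polytope is defined by
\begin{equation}\label{eq:BM}
 0\leq x_e\leq N,\qquad x(F)-x(C\setminus F)\leq N(|F|-1),
\end{equation}
where $C$ is a circuit of $G$ and $F\subseteq C$ has odd size.

\section{Closed sets of cycles and linear sections}

\begin{definition}
A set $S\subseteq\cC(H)$ is \emph{closed} if, whenever one side of a relation of degree at most four consists of members of $S$, so does the other side. It is \emph{interior} if it is non-empty and not contained in a proper face of $P(H)$.
\end{definition}

If $Z\subseteq A\sd B$ is a cycle, then $A+B=(A\sd Z)+(B\sd Z)$. So closed sets have the following weaker property.

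\begin{definition}
A set $S\subseteq \cC(H)$ has the \emph{exchange property} if $A\sd Z\in S$ for all $A,B\in S$ and all cycles $Z\subseteq A\sd B$.
\end{definition}

For $i\in\{0,1\}$ let $S_{e,i}$ be the set of members of $S$ with $e$-coordinate $i$. It inherits the exchange property from $S$. For $T\subseteq\cC(H)$ let $W(T)$ be the set of edges whose coordinate is not constant on $T$. If $T$ has the exchange property and $\emptyset\in T$, then every cycle contained in a member of $T$ is in $T$, and $W(T)$ is the union of the circuits in $T$.

\begin{definition}
The set $T$ \emph{links} two vertices if they are joined by a path in $W(T)$. An edge $e$ is \emph{loose} in $S$ if both $S_{e,0}$ and $S_{e,1}$ link its ends.
\end{definition}

\begin{lemma}\label{lemma:pair}
If $T\neq\emptyset$ has the exchange property and links $u$ and $v$, then there are $A,B\in T$ such that $A\sd B$ contains a path from $u$ to $v$.
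\end{lemma}

\begin{proof}
Use induction on the length of a path from $u$ to $v$ in $W(T)$. Length zero is trivial. Let $h=av$ be the last edge of the path, and take $A,B\in T$ such that $A\sd B$ joins $u$ to $a$. Switch so that $A=\emptyset$, and replace $B$ by its component containing $u$. This is empty only if $u=a$. We can assume that $v$ is not on $B$.

Choose $C\in T$ containing $h$ with $|C\setminus B|$ minimal. We can take $C$ to be a circuit. If $u$ is on $C$, then the pair $\emptyset,C$ works. Otherwise $B\neq\emptyset$, and the edges of $B$ at $u$ are in $B\sd C$. Let $K$ be the component of $B\sd C$ containing them. If $v$ is on $K$, then the pair $B,C$ works.

So assume that $h\notin K$. Then $C\sd K$ is in $T$ and contains $h$. By minimality $K$ has no edge of $C\setminus B$, and hence $K\subseteq B\setminus C$. If $K$ and $C$ have a common vertex, then $C\sd K=C\cup K$ is connected and the pair $\emptyset, C\cup K$ works. If they do not, then every edge of $B$ that meets $K$ is in $K$, so $K=B$. This is impossible, since $a$ is on both $B$ and $C$.
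\end{proof}

\begin{lemma}\label{lemma:loose}
Let $H$ be connected with at least two vertices, and assume that every non-empty cut has at least three edges. If $S$ is interior and has the exchange property, then some edge that is not a loop is loose in $S$.
\end{lemma}

\begin{proof}
Assume not. There are no bridges and $S$ is interior, so all the sets $S_{e,i}$ are non-empty. Consider the triples $(e,i,X)$ where $S_{e,i}$ does not link the ends of $e$, and $X$ is the vertex set of the component of $(V,W(S_{e,i}))$ containing one of these ends. Choose one with $|X|$ minimal.

The first case: $X$ is a single vertex $w$. Switch by a member of $S_{e,i}$. Now the members of $S$ that avoid $e$ also avoid $\delta(w)$. Any other member is a disjoint union of circuits in $S$, and only the one through $e$ meets $\delta(w)$. So all members satisfy the valid inequality $x_e\leq x(\delta(w)\setminus e)$ with equality. But $H-e$ has no bridge, so some circuit meets $\delta(w)$ and avoids $e$. The face is therefore proper, a contradiction.

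The second case: $|X|\geq 2$. Let $e'\in W(S_{e,i})$ join two different vertices of $X$. It is not loose, so some $S_{e',j}$ does not link its ends. Since $e'$ takes both values on $S_{e,i}$, the sets $S_{e,i}$ and $S_{e',j}$ have a common member. Switch by it, so that $i=j=0$ and $\emptyset\in S$.

The ends of $e'$ are in two different components of $(V,W(S_{e',0}))$, and at most one of them has $e$ as an edge. Let $X'$ be the vertex set of one that does not. Each edge of this component is on a circuit in $S$ that avoids $e'$. Such a circuit stays in the component, so it also avoids $e$. Hence $X'$ is connected in $W(S_{e,0})$. It contains exactly one end of $e'$, so $X'$ is a proper subset of $X$. The triple $(e',0,X')$ contradicts our choice.
\end{proof}

\begin{theorem}\label{theo:closed}
For every graph $H$, the only closed interior subset of $\cC(H)$ is $\cC(H)$.
\end{theorem}

\begin{proof}
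We use induction on the number of edges. Identifying vertices from different components does not change $\cC(H)$, so assume that $H$ is connected. A bridge is in no cycle and can be deleted. If $\{e,f\}$ is a cut, then $x_e=x_f$ on $P(H)$, and contracting $e$ gives an isomorphism of polytopes. So assume that every non-empty cut has at least three edges. Let $P=P(H)$.

It is enough to treat a closed interior set $S$ that is minimal under inclusion. Let $L$ be its affine span, and define
\[ E_0=\{e\in E\mid \mathbf{1}_e\textrm{ is parallel to }L\}. \]
Switching does not change $E_0$.

{\bf Main idea:} Minimality forces $\conv S$ to be the whole section $P\cap L$, so we can change the coordinates in $E_0$ freely as long as we stay in $P$. This makes it possible to contract $E_0$. If any edge is left, then Lemma~\ref{lemma:loose} gives a loose one. We show that it was loose already before the contraction, and then a quartic puts it in $E_0$.

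{\bf The convex hull is a section:} The vertices of any face of $\conv S$ form a closed set. By minimality, every proper face of $\conv S$ lies in the relative boundary of $P$. Let $x$ be in the relative interior of $\conv S$, and hence in that of $P$. Suppose that $y\in P\cap L$ is outside $\conv S$. The segment from $x$ to $y$ leaves $\conv S$ through a proper face, at a point other than $y$. That point is in the relative interior of $P$, which is impossible. Thus
\begin{equation}\label{eq:section}
 \conv S=P\cap L .
\end{equation}
If $E_0=E$, then $L=\mathbb{R}^E$ and we are done. Assume that $E_0\neq E$.

{\bf Exchanges can pass through $E_0$:} We claim that for every cycle $Z$,
\begin{equation}\label{eq:through}
 A,B\in S\ \textrm{ and }\ Z\subseteq (A\sd B)\cup E_0\quad\textrm{imply}\quad A\sd Z\in S .
\end{equation}
Let $D=A\sd B$. If $D=E$, this is the exchange property, so assume that $D\neq E$. Let $A'=A\sd Z$ and $B'=B\sd Z$. The point $(A'+B')/2$ differs from $(A+B)/2$ only on $Z\setminus D\subseteq E_0$. So it is in $P\cap L$, and by (\ref{eq:section}) it is a convex combination of members of $S$. Outside $D$ its coordinates are those of $A'$, so these members agree with $A'$ there. On $D$ its coordinates are $1/2$. Therefore the convex hull of
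\[ T=\{Y\in\cC(V,D)\mid A'\sd Y\in S\} \]
contains the point $(1/2,\ldots,1/2)\in\mathbb{R}^D$. This point is the average of all cycles of the graph $(V,D)$, because $D$ is itself a cycle. So $T$ is interior for $(V,D)$. It is also closed, since switching by $A'$ turns a relation in $(V,D)$ into a relation in $H$. By induction $T$ contains every cycle of $(V,D)$. In particular $\emptyset\in T$, which proves (\ref{eq:through}).

{\bf Contracting $E_0$:} Let $\bar H=H/E_0$ and $\bar S=\{A\setminus E_0\mid A\in S\}$. The set $\bar S$ is interior, because $P$ projects onto $P(\bar H)$. It has the exchange property by (\ref{eq:through}).

Suppose that $f$ is a loop of $\bar H$. There is a cycle $Z$ with $f\in Z\subseteq E_0\cup\{f\}$, and there are $A,B\in S$ that differ on $f$. By (\ref{eq:through}) both $A$ and $A\sd Z$ are in $L$. Their difference is $\pm\mathbf{1}_f$ plus a vector supported on $E_0$. This gives $f\in E_0$, a contradiction.

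So $\bar H$ has at least two vertices, and its cuts are cuts of $H$. By Lemma~\ref{lemma:loose} some edge $f\notin E_0$ is loose in $\bar S$. Let $u,v$ be its ends in $H$. For each $i\in\{0,1\}$ there is then a path from $u$ to $v$ in $W(S_{f,i})\cup E_0$.

{\bf The edge $f$ is loose in $S$:} Fix $i$ and such a path $\Pi$, and let $T=S_{f,i}$. We show that $\Pi\subseteq W(T)$. Switch by a member of $T$. Then $L$ is a linear space, and $T$ consists of the members of $S$ that avoid $f$.

Suppose that $g\in\Pi$ is not in $W(T)$. Then $g\in E_0$, and
\begin{equation}\label{eq:implies}
 \textrm{every member of $S$ that contains $g$ also contains $f$.}
\end{equation}
Define
\[ s=\sum_{A\in S}A,\qquad M=s_f+1,\qquad y=s+M\sum_{A\in T}A . \]
Then $y\in L$. All coordinates of $y$ are at least one, those in $W(T)$ are at least $M$, and $y_g\leq y_f=M-1$.

Let $H'=H/(E_0\setminus g)$. The restriction of $y$ to $H'$ is a sum of cycles, so it satisfies (\ref{eq:cone}). Let $y'$ be this restriction with the $g$-coordinate raised to $M$. We check that $y'$ still satisfies (\ref{eq:cone}). Only the inequalities with $g$ on the left side are in question. A cut $D$ of $H'$ containing $g$ is a cut of $H$ that meets $E_0$ only in $g$. It meets the circuit $\Pi\cup\{f\}$ in some other edge, and that edge is in $W(T)$ or equals $f$. In the first case $y'(D\setminus g)\geq M$. In the second case $D$ has a third edge, and $y'(D\setminus g)\geq y_f+1=M$.

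By Seymour's theorem $y'$ is a non-negative combination of circuits of $H'$. Extend these to cycles of $H$. We get a non-negative combination $z$ of cycles of $H$ that agrees with $y$ outside $E_0$ and has $z_g=M$. Thus $z\in L$, and a small positive multiple of $z$ is in $P\cap L$. By (\ref{eq:section}), $z$ is a non-negative combination of members of $S$. Now (\ref{eq:implies}) gives $M=z_g\leq z_f=M-1$, a contradiction. So $f$ is loose in $S$.

{\bf The quartic:} By Lemma~\ref{lemma:pair} there are $A_0,B_0\in S_{f,0}$ and $A_1,B_1\in S_{f,1}$ such that $A_i\sd B_i$ contains a path from $u$ to $v$. Let $Z_i$ be that path together with $f$. Then
\begin{align*}
 (A_0\sd Z_0)+(B_0\sd Z_0)&=A_0+B_0+2\cdot\mathbf{1}_f,\\
 (A_1\sd Z_1)+(B_1\sd Z_1)&=A_1+B_1-2\cdot\mathbf{1}_f .
\end{align*}
The sum of these equations is a relation of degree four. Since $S$ is closed, all four cycles on the left are in $S$. The first equation then shows that $\mathbf{1}_f$ is parallel to $L$. This contradicts $f\notin E_0$.
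\end{proof}

To return to ideals we need the easier fact that degree four is enough after inverting all variables. It does not require planarity.

\begin{lemma}\label{lemma:lattice}
The lattice of integer relations among the cuts of $G$ is generated by relations of degree at most four.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free abelian group on the cuts, modulo the relations of degree at most four. For $\sigma\in\{0,1\}^{V(G)}$, let $[\sigma]\in\Gamma$ be the class of the cut separating the zeros from the ones. Fix all coordinates except $u$ and $v$, and form the second difference
\[ [\sigma^{00}]+[\sigma^{11}]-[\sigma^{01}]-[\sigma^{10}]. \]
Its marginals are $-2\cdot\mathbf{1}_{uv}$ if $uv$ is an edge, and zero otherwise. So it vanishes in $\Gamma$ if $uv$ is not an edge. If $uv$ is an edge, then two such expressions differ by a relation of degree four, and they all have the same value $\gamma_{uv}$. It follows that there are $c_v\in\Gamma$ with
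\[ [\sigma]=[0]+\sum_v\sigma_vc_v+\sum_{uv\in E(G)}\sigma_u\sigma_v\gamma_{uv}. \]
Complementing $\sigma$ does not change the cut. Applied to the zero vector and a unit vector, this gives $2c_v+\sum_{u:\,uv\in E(G)}\gamma_{uv}=0$ for every $v$.

Now take any relation, and choose a vector $\sigma$ for each cut in it. Let $n_v$ and $n_{uv}$ be the sums of $\sigma_v$ and $\sigma_u\sigma_v$ over the left side, minus the same sums over the right side. Equality of marginals says that $n_u+n_v=2n_{uv}$ for every edge. Since $G$ is connected, all $n_v$ have the same parity. After complementing one $\sigma$ if necessary, $n_v=2d_v$ with integers $d_v$, and $n_{uv}=d_u+d_v$. The difference of the two sides in $\Gamma$ is then
\[ \sum_v d_v\Big(2c_v+\sum_{u:\,uv\in E(G)}\gamma_{uv}\Big)=0. \]
\end{proof}

\begin{corollary}[The theorem in the introduction]\label{cor:main}
If $G$ is planar and $m$ is an interior monomial, then $J_G:m^\infty=I_G$.
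\end{corollary}

\begin{proof}
Let $S$ be the set of cuts $A$ for which $q_A$ is a unit in $(\mathbb{K}[q]/J_G)[m^{-1}]$. It is closed, because factors of units are units. It is interior, because it contains the cuts in $m$. By Theorem~\ref{theo:closed} for a planar dual of $G$, it contains all cuts. Hence $J_G:m^\infty=J_G:(\prod_Aq_A)^\infty$. By \cite[Lemma 12.2]{St}, binomials whose exponents generate the lattice of relations give the toric ideal after saturation by all variables. So Lemma~\ref{lemma:lattice} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:HC}
Let $G$ be planar, and let $p$ be a probability distribution on its cuts that satisfies the binomials of degree at most four in $I_G$. If $\sum_Ap_AA$ is in the interior of the cut polytope, then there are $\theta_e>0$ such that $p_A$ is proportional to $\prod_{e\in A}\theta_e$.
\end{corollary}

\begin{proof}
The support of $p$ is closed and interior, so $p$ is strictly positive by Theorem~\ref{theo:closed}. By Lemma~\ref{lemma:lattice} the vector $\log p$ is orthogonal to all relations. It is therefore an affine function of the cut.
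\end{proof}

\begin{corollary}\label{cor:fibers}
For every planar graph $G$ there is a number $c(G)$ with this property. If the marginals of a fiber satisfy all inequalities (\ref{eq:BM}) with slack at least $c(G)$, then the fiber is connected by moves of degree at most four.
\end{corollary}

\begin{proof}
Let $r$ be the number of cuts, and let $m$ be the product of all variables. By Corollary~\ref{cor:main} there is a $t\geq1$ with $m^tI_G\subseteq J_G$. Let $c(G)=r\,|E(G)|\,8^rt$.

Take a table in the fiber, and let $S$ be the set of cuts that occur at least $8^rt$ times in it. One observation contributes at most $|E(G)|$ to the slack of an inequality, so the cuts outside $S$ contribute less than $c(G)$. Hence no inequality is tight on all of $S$, and $S$ is interior.

If $S$ does not contain all cuts, then by Theorem~\ref{theo:closed} some move of degree at most four uses only cuts in $S$ and produces a cut outside $S$. Apply it $8^{r-1}t$ times. Afterwards the new cut and all cuts in $S$ occur at least $8^{r-1}t$ times. Repeating this fewer than $r$ times, we reach a table divisible by $m^t$.

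Two such tables in the same fiber have the form $m^tm_1$ and $m^tm_2$ with $m_1-m_2\in I_G$. Their difference is in $J_G$, which means that they are connected by moves of degree at most four \cite{DiS}.
\end{proof}

\section{The two hypotheses}

We end with examples showing that neither planarity nor the restriction to the interior can be omitted.

\begin{example}\label{ex:K5}
\emph{Let $G=K_5$, and let $S$ consist of the empty cut and the cuts $\delta(\{i,5\})$ for $i\leq4$. Write a cut as $\sigma\in\{\pm1\}^5$ up to sign, and let $v_i=\prod_{j\neq i}\sigma_j$. This identifies the cuts with the 16 sign vectors $v$ of product one. The relations are the integer valued functions orthogonal to $1$ and to all $\sigma_i\sigma_j$, so they have the form $z=\sum a_iv_i$.}

\emph{Assume that $z\neq 0$ has degree at most four. Then $|a_i|\leq 8/16$ by orthogonality. Changing two signs in $v$ shows that $2(a_i\pm a_j)\in\mathbb{Z}$, so the $4a_i$ are integers of the same parity. They are not all odd, since $4z$ would then be odd. So each $a_i$ is $0$ or $\pm1/2$, and an even number of them are non-zero. Four non-zero coefficients give degree six. Thus there are two, and $z$ is positive on four cuts that agree in two coordinates $v_i,v_j$. No four cuts in $S$ do that, so no move of degree at most four applies to a table supported on $S$.}

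\emph{On the other hand, $z=(v_1+v_2+v_3+v_4)/2$ is the relation}
\[ 2\cdot\emptyset+\sum_{i\leq4}\delta(\{i,5\})=2\cdot\delta(\{5\})+\sum_{i\leq4}\delta(\{i\}). \]
\emph{To see that it is interior, average the cuts over the permutations of $1,2,3,4$ and record $(x_{12},x_{15})$. The five orbits give $(0,0)$, $(0,1)$, $(\frac12,\frac14)$, $(\frac12,\frac34)$, and $(\frac23,\frac12)$. The relation gives $(\frac13,\frac12)$, which is a strictly positive combination of these points. So the multiples of this relation lie in disconnected fibers arbitrarily far from the boundary.}
\end{example}

\begin{example}\label{ex:ring}
\emph{Let $n\geq 5$. Form $H$ from squares $a_ib_ic_id_i$ for $i\in\mathbb{Z}/n$, the edges $c_ia_{i+1}$, a vertex $u$ adjacent to all $b_i$, and a vertex $v$ adjacent to all $d_i$. It is planar, with $u$ inside the ring of squares and $v$ outside. Call an edge set a \emph{join} if its vertices of odd degree are $u$ and $v$. Switching by a fixed join identifies the joins with the cuts of the dual graph $G$. Let}
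\[ R_i=u\,b_{i-1}a_{i-1}d_{i-1}c_{i-1}\,a_ib_ic_id_i\,v, \]
\emph{and let $R_i'$ be the path $u\,b_ia_ic_{i-1}d_{i-1}v$ together with square number $i+1$. Then $\sum R_i=\sum R'_i$ is a relation of degree $n$.}

\emph{Consider a relation of degree less than $n$ with only paths $R_i$ on the left. By symmetry assume that $R_0$ is not used. Call the edges}
\[ a_0b_0,\ c_0d_0,\ a_1b_1,\ c_1d_1,\ \ldots,\ a_{n-1}b_{n-1},\ c_{n-1}d_{n-1} \]
\emph{gates. The paths on the left pass gates in this order. Let $X$ consist of $u$ and the ends of an initial segment of the gates. Each path on the left crosses $\delta(X)$ once, and every join crosses it at least once. So each join on the right crosses it exactly once. In the same way, the inequality $x_g\leq x(\delta(w)\setminus g)$ for an end $w$ of a gate $g$ is tight on the left, and hence on the right.}

\emph{A join on the right that meets a gate therefore uses it, together with one more edge at each end. By the cuts $\delta(X)$, one of these edges comes from earlier in the order and the other one leads to later. Two such edges lie on the same $R_i$. So the join is a union of paths $R_i$, and it is a single one since it crosses $\delta(u)$ once.}

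\emph{It follows that the point with coordinate one on the $R_i$, and zero elsewhere, satisfies all binomials of degree less than $n$ in $I_G$ but not the one of degree $n$. By Theorem~\ref{theo:closed}, such a point can only lie over the boundary.}
\end{example}

\end{document}
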